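\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\vr}{\varrho}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Tumor Growth with Nutrients: Regularity up to Infinite Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a congested tumor growth model in which the nutrient does not diffuse and the cells do not die. For non-constant initial nutrient $n_0$, and with no symmetry assumption, we prove estimates for the boundary of the tumor patch that do not deteriorate as $t\to\infty$. If the nutrient is scarce and of class $C^{k,\alpha}$, the boundary is uniformly $C^{k+1,\alpha}$ for large times exactly when the limiting patch has no singular point, and this exponent is optimal. This answers a question of Jacobs, Kim and Tong. If the nutrient is abundant and has a mean value, the rescaled patch converges to a ball in $C^{1,\beta}$ for all $\beta<1$. In the critical regime $n_0\to1$, the same holds when $0\le n_0-1\le C|x|^{-d}$, while any slower decay allows singularities at arbitrarily large times.
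\end{abstract}
\maketitle

\section{Introduction}

The growth of a congested population of tumor cells feeding on a nutrient is often modeled by
\begin{equation}\label{P}\tag{P}
\left\{\begin{array}{l}
\partial_t\rho-\nabla\cdot(\rho\nabla p)=(n-b)\rho,\quad \rho\le1,\quad p\ge0,\quad p(1-\rho)=0,\\[4pt]
\partial_t n-D\Delta n=-\rho n
\end{array}\right.
\end{equation}
in $\R^d\times[0,\infty)$, with initial data $(\rho_0,n_0)$. The unknowns are the cell density $\rho$, the pressure $p$ and the nutrient $n$, and one usually assumes that $n_0$ has a positive limit at infinity. This paper concerns the case $b=D=0$. An initial patch $\rho_0=\chi_{\Omega_0}$ then evolves as $\chi_{\Omega_t}$ for an increasing family of sets $\Omega_t$, and we ask whether $\partial\Omega_t$ remains regular as $t\to\infty$.

\medskip

The regularity theory for this case is due to Jacobs, Kim and Tong \cite{JKT}. They assume that $\Omega_0\subset B_r$ and that $n_0\in C^1$ is monotone under reflection in every hyperplane missing $B_r$. If either $n_0\ge1$ or $n_0<1$ everywhere, they show that $\partial\Omega_t$ is $C^{1,\beta}$ for all $\beta<1$ once $\Omega_t$ contains $B_{R_0}$, where $R_0>c_dr$ for a dimensional constant $c_d$ \cite[Theorem 2.7]{JKT}. Their estimates hold on bounded time intervals. They obtain uniformity in time only for constant $n_0$. For non-constant $n_0<1$ they leave it open, even when the limiting patch is smooth \cite[end of Section 6]{JKT}.

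Later work has concentrated on finite times. For $D>0$, Collins, Jacobs and Kim \cite{CJK} proved that the time $T(x)$ at which the tumor reaches $x$ is H\"older continuous, and that the boundary is $C^{1,1}$ in space near regular points. Collins, Kim and Munoz \cite{CKM} proved, for a class of Hele-Shaw flows with source, that $T$ is locally Lipschitz, and described the singularities. They single out the depletion of the nutrient as the main difficulty at large times. Flat and Lipschitz free boundaries with source and drift are treated in \cite{KZ,Zhang}, and the limit $D\to0$ in \cite{KL}. For the large-time behavior of the classical injection problem, which has no nutrient, see \cite{QV,Kim}.

\medskip

The difficulty can be seen from the equation for $w=\int_0^tp\,ds$. Outside $\Omega_0$ it reads
\[
\Delta w=\big(1-n_0(1-e^{-(t-T)})\big)\chi_{\{w>0\}} .
\]
The approach of \cite{JKT,CJK} is to prove that $T$ is H\"older continuous and then use the theory of the obstacle problem. If the front comes to rest, however, $T$ is unbounded near its final position.

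We avoid estimating $T$ by means of two identities. First, for every constant $a\ge0$ the function
\[
W^a(\cdot,t)=w(\cdot,t)+a\int_0^te^{(a-1)(t-\tau)}w(\cdot,\tau)\,d\tau
\]
is positive exactly on $\Omega_t$, and outside $\Omega_0$ it solves
\[
\Delta W^a=\Big(1-(n_0-a)\int_0^{t-T}e^{(a-1)\tau}d\tau\Big)\chi_{\{W^a>0\}} .
\]
At a boundary point $y$ we choose $a=n_0(y)$. If $a<1$, the coefficient is $1+O(|x-y|^\alpha)$ uniformly in time, however $T$ behaves. This gives uniform $C^{1,\alpha}$ estimates. Second, outside $\Omega_t$, the Hessian of the Newtonian potential of $\Omega_t$ equals, up to a harmless term, a time integral of commutators of $n_0$ with a singular integral; see \eqref{comm-id}. The commutator gains a derivative, which leads to the optimal higher regularity. This use of a commutator is reminiscent of the work of Bertozzi and Constantin on vortex patches \cite{BC}.

\medskip

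Section \ref{sec:results} states the results. Section \ref{sec:id} contains the first identity and its elementary consequences, and Section \ref{sec:local} the local regularity theory. Sections \ref{sec:bdd} and \ref{sec:unbdd} treat bounded and unbounded tumors. In Section \ref{sec:ex} we construct singularities at arbitrarily large times. The appendix proves a pointwise estimate for the obstacle problem.

\section{Summary of Main Results}\label{sec:results}

\subsection{Setting}
Throughout, $d\ge2$, $b=D=0$, $\rho_0=\chi_{\Omega_0}$ with $\Omega_0$ non-empty, bounded and open, and $n_0$ is a Borel function with $0<\inf n_0\le\sup n_0<\infty$. Subscripts $t,s,\tau$ denote time slices. Also $k\ge0$ is an integer and $\alpha\in(0,1)$. The $C^{k,\alpha}$ norm on an open set is the sum of the sup norms and $\alpha$-H\"older seminorms of all derivatives of order at most $k$.

\begin{definition}
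A \emph{patch solution} is a continuous function $w\ge0$ on $\R^d\times[0,\infty)$, non-decreasing in $t$ and vanishing at $t=0$, such that for $t>0$ the set $\Omega_t:=\{w(\cdot,t)>0\}$ is bounded and $\rho_t:=\chi_{\Omega_t}$ satisfies
\begin{equation}\label{sys}
\rho_t-\Delta w(\cdot,t)=\rho_0+\eta_t,\qquad \eta_t:=n_0\int_0^te^{-(t-\tau)}\rho_\tau\,d\tau .
\end{equation}
We put $T(x):=\inf\{t>0:x\in\Omega_t\}$ and $\Omega_\infty:=\bigcup_t\Omega_t$, so that $\Omega_t=\{T<t\}$ for $0<t\le\infty$.
\end{definition}

For data of locally bounded variation, \eqref{P} has a unique weak solution, and the time integral of its pressure is a patch solution; see \cite[Theorem 2.2 and Section 4]{JKT} and \cite{KL}. Our results hold for every patch solution and use no $BV$ bound.

\begin{definition}
An open set $G$ is \emph{$C^{m,\alpha}$ at $y\in\partial G$ with constant $M$} if, after a rigid motion taking $y$ to $0$,
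\[
G\cap B_{1/M}=\{x_d>h(x')\}\cap B_{1/M},\quad h(0)=0,\quad \nabla h(0)=0,\quad \|h\|_{C^{m,\alpha}(\{|x'|<1/M\})}\le M .
\]
A family of sets is \emph{uniformly $C^{m,\alpha}$} if one constant serves for all boundary points of all its members.
\end{definition}

\subsection{Local estimates}
Our basic estimate assumes only that the complement of the tumor occupies a fixed fraction of one small ball.

\begin{theorem}\label{thm:local}
For $A\ge1$ and $\sigma>0$ there is $r_0=r_0(d,k,\alpha,A,\sigma)>0$ with the following property. Let $U=B_{1/A}(x_0)$ be disjoint from $\Omega_0$, let $\|n_0\|_{C^{k,\alpha}(U)}\le A$, let $t\in(0,\infty]$, and suppose that
\[
|B_r(x_0)\setminus\Omega_t|\ge\sigma r^d\quad\text{for some }r\in(0,r_0].
\]
\begin{enumerate}[(a)]
\item If $n_0\le1-1/A$ in $U$, then for all $s\in(0,t]$ the set $\Omega_s$ is $C^{k+1,\alpha}$ at every point of $\partial\Omega_s\cap B_r(x_0)$.
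\item If $t<\infty$, and $n_0\ge1/A$ and $T\ge t-A$ in $U$, then the same holds with $C^{k+2,\alpha}$.
\end{enumerate}
In both cases the constant depends only on $d,k,\alpha,A,\sigma$ and $r$.
\end{theorem}

In particular, if $n_0$ is smooth and $t<\infty$, then $\partial\Omega_t$ is $C^\infty$ near each of its points outside $\overline{\Omega_0}$ at which the complement of $\Omega_t$ has positive upper density.

\subsection{Bounded tumors}
The set $\Omega_\infty$ is bounded whenever $\limsup_{|x|\to\infty}n_0<1$ (Lemma \ref{lem:dich}). The next theorem answers the question from \cite{JKT} recalled above.

\begin{theorem}\label{thm:bdd}
Let $n_0\in C^{k,\alpha}_{\rm loc}(\R^d)$. Suppose that $\Omega_\infty$ is bounded and contains $\overline{\Omega_0}$, and that $n_0<1$ on $\partial\Omega_\infty$. Then the following are equivalent.
\begin{enumerate}[(i)]
\item $\R^d\setminus\Omega_\infty$ has positive upper Lebesgue density at every point of $\partial\Omega_\infty$.
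\item For some $t_0<\infty$, the sets $\Omega_t$, $t_0\le t<\infty$, are uniformly $C^{k+1,\alpha}$.
\end{enumerate}
In this case $\partial\Omega_t\to\partial\Omega_\infty$ exponentially fast in $C^{k+1,\beta}$, as local graphs, for all $\beta<\alpha$. The exponent $\alpha$ in (ii) cannot be increased in general.
\end{theorem}

\subsection{Unbounded tumors}
The reflection hypothesis of \cite[Theorem 2.7]{JKT} implies
\begin{equation}\label{refl}\tag{R}
\Omega_0\subset B_r,\qquad n_0(y)\ge n_0(x)\ \text{ whenever }\ |x|^2-|y|^2\ge2r|x-y| .
\end{equation}
The last inequality says that $B_r$ lies on the same side as $y$ of the hyperplane bisecting $x$ and $y$. Define $R(t)$ by $|B_{R(t)}|=|\Omega_t|$.

\begin{theorem}\label{thm:unbdd}
Assume one of the following.
\begin{itemize}
\item[(N1)] $\liminf_{|x|\to\infty}n_0>1$, the functions $n_0(R\,\cdot)$ converge weakly-$*$ in $L^\infty$ to a constant $\bar n$ as $R\to\infty$, and $\Omega_\infty$ is unbounded.
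\item[(N2)] $0\le n_0(x)-1\le C|x|^{-d}$ for some $C$.
\item[(N3)] $n_0\ge1$, and \eqref{refl} holds for some $r$.
\end{itemize}
Then $R(t)\to\infty$, and for large $t$ the set $\Omega_t$ is the region enclosed by a radial graph
\[
\{R(t)(1+\xi_t(e))e:\ e\in S^{d-1}\},\qquad \lim_{t\to\infty}\|\xi_t\|_{C^{1,\beta}(S^{d-1})}=0\quad\text{for all }\beta<1 .
\]
If (N1) holds and $n_0\in C^{k,\alpha}(\R^d)$, the unscaled sets $\Omega_t$ are uniformly $C^{k+2,\alpha}$ for large $t$.
\end{theorem}

The convergence of $\xi_t$ requires no continuity of $n_0$. Case (N1) includes nutrients tending to a limit $\bar n>1$ at any rate, and periodic nutrients with $\inf n_0>1$. The unboundedness of $\Omega_\infty$ is automatic if $n_0\ge1$. The decay rate in (N2) is sharp, and \eqref{refl} cannot be dropped from (N3):

\begin{theorem}\label{thm:ex}
Let $\Omega_0=B_1$, and let $\omega:[0,\infty)\to(0,\infty)$ increase to infinity. There is $n_0\in C^\infty\cap BV$, with all derivatives bounded and
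\[
0\le n_0(x)-1\le\omega(|x|)|x|^{-d},
\]
and there are times $t_j\to\infty$ and points $x_j\in\partial\Omega_{t_j}$, such that $\Omega_{t_j}$ has full measure in a neighborhood of $x_j$.
\end{theorem}

\subsection{The reflection setting}
Specializing to \eqref{refl} gives a version of \cite[Theorem 2.7]{JKT} that is uniform up to $t=\infty$, has $c_d=1$, and includes higher regularity.

\begin{corollary}\label{cor:refl}
Let $n_0\in C^{k,\alpha}(\R^d)$, assume \eqref{refl}, and suppose $B_{R_0}\subset\Omega_{t_0}$ for some $R_0>r$ and $t_0<\infty$. Then the sets $\Omega_t$ are uniformly $C^{k+2,\alpha}$ on bounded subintervals of $[t_0,\infty)$. On the whole of $[t_0,\infty)$ they are
\begin{enumerate}[(a)]
\item uniformly $C^{k+2,\alpha}$, if $\inf n_0>1$;
\item uniformly $C^{1,\beta}$ for every $\beta<1$, if $\inf n_0=1$;
\item uniformly $C^{k+1,\alpha}$, if $\inf n_0<1$ and either $n_0<1$ outside $B_{R_0}$ or $R_0>\sqrt d\,r$.
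\end{enumerate}
\end{corollary}

We do not treat points of $\partial\Omega_\infty$ at which $n_0=1$, where the limiting obstacle problem degenerates. In the critical case $n_0\to1$ we do not claim uniform estimates beyond $C^{1,\beta}$.

\section{A Family of Obstacle Problems}\label{sec:id}

For $a\ge0$ let $E_a(t):=e^{(a-1)t}$ and $\phi_a(t):=\int_0^{t_+}E_a$. Write $(E\star u)(t):=\int_0^tE(t-\tau)u(\tau)\,d\tau$, and set $W^a:=w+aE_a\star w$. A direct computation gives
\begin{equation}\label{resolvent}
E_0+aE_a\star E_0=E_a .
\end{equation}

\begin{lemma}\label{lem:id}
For $a\ge0$ and $t>0$, the function $W^a$ is non-decreasing in time, $\{W^a(\cdot,t)>0\}=\Omega_t$, and
\begin{equation}\label{id}
\rho_t-\Delta W^a(\cdot,t)=\mu^a_t:=(1+a\phi_a(t))\rho_0+(n_0-a)\,\phi_a(t-T).
\end{equation}
\end{lemma}

\begin{proof}
Since $w\ge0$ is non-decreasing, so is $W^a$, and $w\le W^a\le(1+a\phi_a(t))w$. Apply the operator $1+aE_a\star$ to \eqref{sys}. By \eqref{resolvent},
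\[
\rho+aE_a\star\rho-\Delta W^a=(1+a\phi_a)\rho_0+n_0\,E_a\star\rho .
\]
Finally, $E_a\star\rho=\phi_a(t-T)$.
\end{proof}

If $n_0\equiv a$, then \eqref{id} is the first master dynamics of \cite[Theorem 2.8]{JKT}, obtained there from a quadrature identity.

Note that $T=0$ in $\Omega_0$. Indeed, $\Delta w=0$ a.e.\ on $\{w=0\}$, so \eqref{sys} forces $\rho_t=1$ a.e.\ in $\Omega_0$. Hence $-\Delta w=\eta_t>0$ in $\Omega_0$, and $w>0$ there. Taking $a=1$ in \eqref{id}, we obtain
\begin{equation}\label{a1}
\rho_t-\Delta W^1(\cdot,t)=\mu^1_t=\rho_0+(t-T)_+f,\qquad f:=n_0-1+\rho_0 .
\end{equation}
Thus, for every $n_0$, the patch is a Hele-Shaw flow with the time-independent source $f$. Integrating in space gives
\begin{equation}\label{vol}
|\Omega_t|=|\Omega_0|+\int(t-T)_+f\,dx,\qquad \frac{d}{dt}|\Omega_t|=\int_{\Omega_t}f\,dx .
\end{equation}
In particular $|\Omega_t|$ is continuous, and $\{T=t\}$ is a null set for each $0<t<\infty$.

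We record three standard facts. Below, $c$ and $C$ denote positive constants that may change from line to line.

\begin{lemma}\label{lem:basic}
Let $v\ge0$ be continuous, with bounded Laplacian, in $B_{2\vr}(y)$.
\begin{enumerate}[(i)]
\item If $v(y)=0$ and $|\Delta v|\le\Lambda$, then $v(x)\le C\Lambda|x-y|^2$ and $|\nabla v(x)|\le C\Lambda|x-y|$ in $B_\vr(y)$.
\item If $0<\lambda\le\Delta v\le\Lambda$ in $\{v>0\}$ and $y\in\overline{\{v>0\}}$, then $\sup_{B_\vr(y)}v\ge\lambda\vr^2/(2d)$ and $|\{v>0\}\cap B_{2\vr}(y)|\ge c(\lambda/\Lambda)^d\vr^d$.
\item If $1-\Delta v\ge\mu\ge0$ and $\int_{B_\vr(y)}\mu\ge K\vr^d$, then $v(y)>0$.
\end{enumerate}
Here $c$, $C$ and $K$ depend only on $d$.
\end{lemma}

\begin{proof}
Part (i) follows from Harnack's inequality and the gradient estimate. The first claim in (ii) is the usual non-degeneracy \cite{Caf}. For the second, either $B_\vr(y)\subset\{v>0\}$, or $B_\vr(y)$ contains a point of $\partial\{v>0\}$, and at that point we combine non-degeneracy with (i). For (iii), Green's formula in $B_{3\vr/2}(y)$ gives $v(y)\ge c\vr^{2-d}\int_{B_\vr(y)}\mu-C\vr^2$.
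\end{proof}

\begin{lemma}\label{lem:dich}
If $\limsup_{|x|\to\infty}n_0<1$, then $\Omega_\infty$ is bounded. If $n_0\ge1$, or if $\liminf_{|x|\to\infty}n_0>1$ and $\Omega_\infty$ is unbounded, then $\Omega_\infty=\R^d$.
\end{lemma}

\begin{proof}
In the first case \eqref{vol} gives $0\le\int_{\Omega_t}f\le C-c|\Omega_t|$, so $|\Omega_t|$ is bounded. Outside a fixed ball we have $c\le\Delta w\le1$ in $\Omega_t$. By Lemma \ref{lem:basic}(ii), a distant point $y\in\Omega_t$ forces $|\Omega_t|\ge c|y|^d$. Hence $\Omega_\infty$ is bounded.

If $n_0\ge1$, then $\mu^1_t\ge t\rho_0$, and Lemma \ref{lem:basic}(iii) shows that every point is eventually covered.

In the last case, let $V$ be the exterior of a large closed ball, so that $n_0\ge1+c$ in $V$. Suppose $y\in V\cap\overline{\Omega_\infty}$ and $B_{2\vr}(y)\subset V$. Then $\int_{B_\vr(y)}\mu_t^1\to\infty$, so $y\in\Omega_\infty$ by Lemma \ref{lem:basic}(iii). Since $V$ is connected and meets $\Omega_\infty$, we get $V\subset\Omega_\infty$. Now let $y$ be arbitrary, and let $\mathcal G$ be the Green function of $B_\vr(y)$ with pole $y$. By \eqref{sys},
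\[
\lim_{t\to\infty}w(y,t)\ge\int\mathcal G\,(n_0\chi_{\Omega_\infty}-1)\,dx\ge c\vr^2-C\log\vr>0
\]
for large $\vr$.
\end{proof}

\section{Local Regularity of the Tumor Patch}\label{sec:local}

\subsection{A pointwise criterion}
The next lemma is in the spirit of results of Blank \cite{Blank} and Monneau \cite{Mon}. We prove the form we need in Appendix \ref{app}.

\begin{lemma}\label{lem:pt}
Let $\sigma,\kappa>0$ and $\gamma\in[0,1)$. There are $\delta,r_1\in(0,\frac12)$ and $C$, depending only on $d,\sigma,\kappa,\gamma$, with the following property. Suppose $v\ge0$ and
\begin{equation}\label{hyp}
\begin{gathered}
\Delta v=F\chi_{\{v>0\}}\quad\text{and}\quad |F(x)-1|\le\delta\min\{1,|x|^\gamma\}\quad\text{in }B_{1/\delta},\\
0\in\partial\{v>0\},\qquad|\{v=0\}\cap B_1|\ge\sigma .
\end{gathered}
\end{equation}
Then for each $\vr\le r_1$ there is a unit vector $e$ with
\begin{equation}\label{flat}
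\{e\cdot x>\kappa\vr\}\cap B_\vr\subset\{v>0\}\cap B_\vr\subset\{e\cdot x>-\kappa\vr\}.
\end{equation}
If $\gamma>0$, there is also a unit vector $e$ with
\begin{equation}\label{exp}
\big|v(x)-\tfrac12(e\cdot x)_+^2\big|\le C|x|^{2+\gamma}\quad\text{in }B_{r_1}.
\end{equation}
\end{lemma}

We shall use a different function at each boundary point.

\begin{corollary}\label{cor:pt}
Let $\gamma\in(0,1)$, and let $\delta$ be as in Lemma \ref{lem:pt} with $\kappa=1$. Let $G$ be open with $0\in\partial G$. Suppose that for each $y\in\partial G\cap B_{1/2}$ there is $v_y\ge0$ with $\{v_y>0\}=G$ such that $v_y(y+\cdot)$ satisfies \eqref{hyp}. Suppose also that $|v_y-v_{y'}|\le|y-y'|^\gamma v_y$ in $B_1$. Then $G$ is $C^{1,\gamma}$ at $0$ with a constant depending only on $d,\sigma,\gamma$.
\end{corollary}

\begin{proof}
Let $e(y)$ be the vector in \eqref{exp} for $v_y(y+\cdot)$, and let $\vr=|y-y'|$ be small. By \eqref{exp} and the last hypothesis, the functions $(e(y)\cdot(x-y))_+^2$ and $(e(y')\cdot(x-y'))_+^2$ differ by at most $C\vr^{2+\gamma}$ in $B_\vr(y)$. Taking square roots in $B_{\vr/4}(y+\vr e(y)/2)$, we find $|e(y)-e(y')|\le C\vr^\gamma$.

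By \eqref{exp} and Lemma \ref{lem:basic}(ii), a point $x$ near $y$ lies in $G$ if $e(y)\cdot(x-y)>C|x-y|^{1+\gamma/2}$, and outside $G$ if $e(y)\cdot(x-y)<-C|x-y|^{1+\gamma/2}$. So near $0$ every boundary point has an interior and an exterior cone with axis $e(0)$, and $G$ is the region above a Lipschitz graph. The same inequalities show that the graph is differentiable at each $y$, with normal $e(y)$.
\end{proof}

\subsection{Exterior potentials}
Let $\Gamma$ be the fundamental solution of $\Delta$. In this subsection $j\ge1$, $G$ is open, and $0\in\partial G$. We call a function \emph{piecewise $C^{m,\alpha}$} if it is $C^{m,\alpha}$ in $B_\vr\cap G$ and in $B_\vr\setminus\overline G$ for some $\vr>0$. The three lemmas below are quantitative: the radii and norms in the conclusions depend only on $d,j,\alpha$ and on the radii and norms in the hypotheses.

\begin{lemma}\label{lem:pw}
Let $G$ be $C^{j,\alpha}$ at $0$. If $v$ and $\Delta v$ are bounded near $0$ and $\Delta v$ is piecewise $C^{j-1,\alpha}$, then $v$ is piecewise $C^{j+1,\alpha}$.
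\end{lemma}

\begin{proof}
We use the Schauder estimate for transmission problems (see \cite[Theorem 1.2]{Dong} and \cite{Zhuge}). It states that an $H^1$ solution of a uniformly elliptic equation $\nabla\cdot(\mathbf A\nabla u)=\nabla\cdot\mathbf F$, with $\mathbf A$ and $\mathbf F$ of class $C^\alpha$ on each side of a hyperplane, is locally $C^{1,\alpha}$ up to the hyperplane from each side, with estimates.

After flattening $\partial G$, the function $u=\partial_iv$ solves such an equation with piecewise $C^{j-1,\alpha}$ data. Apply the estimate successively to $u$ and to its tangential derivatives of order at most $j-1$, using difference quotients, and recover the other derivatives from the equation. This shows that $u$ is piecewise $C^{j,\alpha}$.
\end{proof}

\begin{lemma}[Commutator estimate]\label{lem:comm}
Let $G$ be $C^{j,\alpha}$ at $0$. Suppose that near $0$ we have $g\in C^{j,\alpha}$, $P$ and $Q$ are bounded, $\Delta P=\chi_G$ and $\Delta Q=g\chi_G$. Then $Y:=D^2Q-gD^2P$ is piecewise $C^{j,\alpha}$.
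\end{lemma}

Lemma \ref{lem:pw} only shows that each of the two terms of $Y$ is piecewise $C^{j-1,\alpha}$.

\begin{proof}
By Lemma \ref{lem:pw}, $P$ is $C^{1,1}$ and piecewise $C^{j+1,\alpha}$. Fix a ball $B$ about $0$ in which the hypotheses hold, and fix $z$ near $0$. Let $\pi$ be the Taylor polynomial of $g$ at $z$ of degree $j$. Put $Q_1=\Gamma*(\pi\chi_{G\cap B})$ and $Q_2=Q-Q_1$. Then $Y=Y_1+Y_2$, where
\[
Y_1=D^2Q_1-\pi D^2P,\qquad Y_2=D^2Q_2-(g-\pi)D^2P .
\]

The function $q=Q_1-\pi P$ satisfies $\Delta q=-2\nabla\pi\cdot\nabla P-P\Delta\pi$, which is Lipschitz and piecewise $C^{j,\alpha}$. Lemma \ref{lem:pw}, applied to each $\partial_iq$, shows that $q$ is piecewise $C^{j+2,\alpha}$. Therefore
\[
Y_1=D^2q+\nabla\pi\otimes\nabla P+\nabla P\otimes\nabla\pi+PD^2\pi
\]
is piecewise $C^{j,\alpha}$, uniformly in $z$.

Next, $Q_2$ is bounded and $|\Delta Q_2|\le C|x-z|^{j+\alpha}$. By the pointwise Schauder estimate \cite{CZ}, there is a harmonic polynomial $\Pi$ of degree at most $j+2$ with $|Q_2-\Pi|\le C|x-z|^{j+2+\alpha}$. The interior $W^{2,2}$ estimate and the boundedness of $D^2P$ then give
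\[
\int_{B_\vr(z)}|Y_2-D^2\Pi|^2\le C\vr^{d+2(j+\alpha)} .
\]

Let $V$ be the part of a small ball about $0$ on one side of $\partial G$. It is a Lipschitz domain. We have shown that for all $z\in\overline V$ and all small $\vr$, the squared $L^2(V\cap B_\vr(z))$ distance from $Y$ to the polynomials of degree at most $j$ is at most $C\vr^{d+2(j+\alpha)}$. By Campanato's characterization of H\"older spaces \cite{Cam}, $Y\in C^{j,\alpha}(V)$.
\end{proof}

Conversely, the exterior potential controls the boundary. The proof is the hodograph argument of Kinderlehrer and Nirenberg \cite{KN}.

\begin{lemma}\label{lem:KN}
Let $G$ be $C^{1,\alpha}$ at $0$. Suppose that $P$ is bounded and $\Delta P=\chi_G$ in $B_\vr$, and that $D^2P\in C^{j,\alpha}(B_\vr\setminus\overline G)$. Then $G$ is $C^{j+1,\alpha}$ at $0$.
\end{lemma}

\begin{proof}
By Whitney's extension theorem, there is $\tilde P\in C^{j+2,\alpha}$ near $0$ that agrees with $P$ outside $G$. Then $v=P-\tilde P$ is $C^1$ and vanishes outside $G$. By Lemma \ref{lem:pw} it is $C^{2,\alpha}$ in $G$. There it solves $\Delta v=F:=1-\Delta\tilde P$, where $F\in C^{j,\alpha}$ and $F=1$ on $\partial G$. If $e_d$ is the inner normal at $0$, it follows that $D^2v(0)=e_d\otimes e_d$.

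Hence $y=(x',\partial_dv(x))$ is a $C^{1,\alpha}$ change of variables from $\overline G$ to $\{y_d\ge0\}$ near $0$. The function $\psi(y)=x_dy_d-v(x)$ has derivatives $\psi_d=x_d$ and $\psi_i=-\partial_iv$ for $i<d$. So it is $C^{2,\alpha}$, vanishes on $\{y_d=0\}$, and solves
\[
\frac{1+\sum_{i<d}\psi_{id}^2}{\psi_{dd}}-\sum_{i<d}\psi_{ii}=F(y',\psi_d).
\]
The linearization of the left side at $0$ is $-\Delta$, so the equation is uniformly elliptic nearby. Tangential difference quotients and the boundary Schauder estimates give $\psi\in C^{3,\alpha}$, and inductively $\psi\in C^{j+2,\alpha}$. Finally, $\partial G$ is the graph $x_d=\psi_d(x',0)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}}
Take $x_0=0$. Until Step 5, $s\le t$ is finite. Let $J=[0,\infty)$ in case (a) and $J=[0,A]$ in case (b). In case (b), $w(\cdot,\tau)$ and $\rho_\tau$ vanish in $U$ for $\tau\le t-A$. So in both cases the time convolutions below involve their kernels only on $J$. With $\bar a=\sup_Un_0$ we have
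\begin{equation}\label{kernel}
\int_J(1+\tau)^{k+1}E_{\bar a}(\tau)\,d\tau\le C(k,A).
\end{equation}

\emph{Step 1: the $C^{1,\alpha}$ estimate.}
Fix $y_0\in\partial\Omega_s\cap B_{2r}$. For $y\in\partial\Omega_s\cap B_{3r}(y_0)$ let $v_y=W^{n_0(y)}(\cdot,s)$. By \eqref{id} and \eqref{kernel}, in $U$ we have
\[
\Delta v_y=F_y\chi_{\{v_y>0\}},\qquad|F_y(x)-1|\le C|x-y|^\alpha .
\]
Differentiating $aE_a$ in $a$, and using \eqref{kernel} and the monotonicity of $w$, we also get
\[
|v_y-v_{y'}|\le C|y-y'|^\alpha w(\cdot,s)\le C|y-y'|^\alpha v_y\quad\text{in }U.
\]
These constants do not depend on $r$. Moreover $B_r\subset B_{6r}(y)$, so $|B_{6r}(y)\setminus\Omega_s|\ge\sigma r^d$.

Now take $y_0$ as the origin and $6r$ as the unit of length, and divide $v_y$ by $(6r)^2$. The two constants above are multiplied by $(6r)^\alpha$. If $r_0$ is small, Corollary \ref{cor:pt} applies with $\gamma=\alpha$ and with $6^{-d}\sigma$ in place of $\sigma$. Thus $\Omega_s$ is $C^{1,\alpha}$ at each point of $\partial\Omega_s\cap B_{2r}$, with a constant independent of $s$.

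\smallskip
\emph{Step 2: the commutator identity.}
From now on constants may depend on $r$. Put
\[
P_\tau=\Gamma*(\chi_{B_{2r}}\rho_\tau),\qquad Q_\tau=\Gamma*(\chi_{B_{2r}}n_0\rho_\tau),\qquad Y_\tau=D^2Q_\tau-n_0D^2P_\tau .
\]
By \eqref{sys}, $\Phi:=w-P+E_0\star Q$ is harmonic in $B_{2r}$ at each time. For $\tau\le t$ the function $w(\cdot,\tau)$ vanishes somewhere in $B_r$. So Lemma \ref{lem:basic}(i) gives $|\Phi_\tau|\le C$ in $B_{2r}$.

Fix $x\in B_{2r}\setminus\overline{\Omega_s}$. Then $w(\cdot,\tau)$ vanishes near $x$ for all $\tau\le s$. Hence, at $x$ and for all these times,
\begin{equation}\label{ext}
D^2P=E_0\star D^2Q-D^2\Phi=E_0\star\big(n_0(x)D^2P+Y\big)-D^2\Phi .
\end{equation}
Apply $1+aE_a\star$ with $a=n_0(x)$, and use \eqref{resolvent}. The terms $aE_a\star D^2P$ cancel, and we obtain
\begin{equation}\label{comm-id}
D^2P_s=\int_0^se^{(n_0-1)(s-\tau)}\big(Y_\tau-n_0D^2\Phi_\tau\big)\,d\tau-D^2\Phi_s\quad\text{in }B_{2r}\setminus\overline{\Omega_s}.
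\end{equation}

\emph{Step 3: the $C^{k+1,\alpha}$ estimate.}
Fix radii $2r=\vr_1>\vr_1'>\vr_2>\vr_2'>\dots>\vr_{k+2}=r$. Let $1\le j\le k$. Suppose that all the sets $\Omega_\tau$, $\tau\le t$, are $C^{j,\alpha}$ at their boundary points in $B_{\vr_j}$, with a uniform constant. For $j=1$ this is Step 1. Then
\[
\|Y_\tau\|_{C^{j,\alpha}(B_{\vr_j'}\setminus\overline{\Omega_\tau})}\le C .
\]
Near $\partial\Omega_\tau$ this is Lemma \ref{lem:comm}, and away from $\Omega_\tau$ it holds because $P_\tau$ and $Q_\tau$ are bounded and harmonic. For $\tau\le s$ the bound holds on the smaller set $B_{\vr_j'}\setminus\overline{\Omega_s}$ as well. Also
\[
\|e^{(n_0-1)\tau}\|_{C^{j,\alpha}(U)}\le C(1+\tau)^{j+1}E_{\bar a}(\tau).
\]
So \eqref{comm-id} and \eqref{kernel} bound $D^2P_s$ in $C^{j,\alpha}(B_{\vr_j'}\setminus\overline{\Omega_s})$ independently of $s$. By Lemma \ref{lem:KN}, the induction hypothesis holds for $j+1$. We conclude that it holds for $k+1$.

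\smallskip
\emph{Step 4: one more derivative in case (b).}
Let $x\in B_{\vr'_{k+1}}\setminus\overline{\Omega_s}$ and $\delta_\tau=\min\{1,\dist(x,\Omega_\tau)\}$. We claim that
\begin{equation}\label{speed}
\delta_\tau\ge c(s-\tau)\quad\text{for }(s-A)_+<\tau<s .
\end{equation}
We may assume that $\delta_\tau$ is small. Let $z\in\partial\Omega_\tau$ be a nearest point to $x$, and let $e$ be the inner normal at $z$. The function $u=w(\cdot,s)-w(\cdot,\tau)$ is non-negative, and in $\Omega_\tau\cap U$
\[
-\Delta u=n_0\big(e^{-(\tau-T)}-e^{-(s-T)}\big)\ge A^{-1}e^{-A}(s-\tau).
\]
Hopf's lemma holds in $C^{1,\alpha}$ domains with uniform constants, as one sees from a barrier of the form $x_d+C_1x_d^{1+\alpha}-C_2|x|^{1+\alpha}$. Together with Lemma \ref{lem:basic}(i) at $x$, it gives
\[
c(s-\tau)\delta_\tau\le u(z+\delta_\tau e)\le w(z+\delta_\tau e,s)\le C\delta_\tau^2 .
\]
This proves \eqref{speed}.

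By Step 3 and Lemma \ref{lem:pw}, the harmonic function $D^{k+2}Q_\tau$ is uniformly $C^\alpha$ outside $\overline{\Omega_\tau}$, locally in $B_{\vr_{k+1}}$. Hence $|D^{k+4}Q_\tau(x)|\le C\delta_\tau^{\alpha-2}$. Differentiate the first equality in \eqref{ext}, and use \eqref{speed} and $\delta_\tau\ge\delta_s$:
\[
|D^{k+4}P_s(x)|\le C+C\int_0^A(\delta_s+\tau)^{\alpha-2}\,d\tau\le C\delta_s^{\alpha-1}.
\]
In a Lipschitz domain, a gradient bound of order $\dist^{\alpha-1}$ implies a $C^\alpha$ bound. So $P_s$ is $C^{k+3,\alpha}$ outside $\overline{\Omega_s}$ near each point of $\partial\Omega_s\cap B_r$. Lemma \ref{lem:KN} with $j=k+1$ proves (b).

\smallskip
\emph{Step 5: infinite time.}
Each $y\in\partial\Omega_\infty$ is a limit of points $y_s\in\partial\Omega_s$ as $s\to\infty$. By the Arzel\`a--Ascoli theorem, the graphs describing $\Omega_s$ near $y_s$ converge along a sequence to a $C^{k+1,\alpha}$ graph with the same bound. As $\Omega_\infty$ is open and is the increasing union of the $\Omega_s$, it coincides near $y$ with the region above the limit graph. \qed

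\section{Bounded Tumors}\label{sec:bdd}

If $\Omega_\infty$ is bounded, then $w(\cdot,t)$ increases to a compactly supported $w_\infty$ with $\{w_\infty>0\}=\Omega_\infty$ and
\begin{equation}\label{stat}
\Delta w_\infty=(1-n_0)\chi_{\{w_\infty>0\}}-\rho_0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
Assume (i). At each $x_0\in\partial\Omega_\infty$, Theorem \ref{thm:local}(a) applies with $t=\infty$ and suitable $A,\sigma,r$. Finitely many of the balls $B_r(x_0)$ cover $\partial\Omega_\infty$. The rest of $\overline{\Omega_\infty}$ is a compact subset of $\Omega_\infty$, so it lies in some $\Omega_{t_0}$. This proves (ii). The converse follows from Step 5 above.

By \eqref{stat}, $\int_{\Omega_\infty}f=0$. For large $t$ we have $f\le-c$ on $\Omega_\infty\setminus\Omega_t$. So \eqref{vol} gives
\[
\frac{d}{dt}|\Omega_\infty\setminus\Omega_t|=\int_{\Omega_\infty\setminus\Omega_t}f\le-c\,|\Omega_\infty\setminus\Omega_t| .
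\]
By (ii), for large $t$ the boundaries $\partial\Omega_t$ and $\partial\Omega_\infty$ are locally graphs in the same coordinates. The graph functions are bounded in $C^{k+1,\alpha}$ and converge exponentially in $L^1$. Interpolation gives the stated convergence.

For optimality, start with $\Omega_0=B_1$ and $n_0\equiv\frac12$. The solution $w^0$ of \eqref{stat} is radial and positive exactly on a ball $B$ of volume $2|B_1|$. Near $\partial B$ we have $w^0=\psi_+^2$, where $\psi$ is smooth, $\nabla\psi\ne0$ and $\Delta(\psi^2)=\frac12$. Fix $y\in\partial B$ and a cutoff $\zeta$ with small support, equal to $1$ near $y$. For small $\e>0$ set
\[
\psi_\e=\psi+\e\zeta|x-y|^{k+1+\alpha},\qquad n_0=\tfrac12-\Delta(\psi_\e^2-\psi^2).
\]
Since $\psi(y)=0$, the function $\psi_\e^2-\psi^2$ is $O(\e)$ in $C^{k+2,\alpha}$. So $n_0\in C^{k,\alpha}$ and $\frac14<n_0<\frac34$. The function equal to $(\psi_\e)_+^2$ on the support of $\zeta$ and to $w^0$ elsewhere solves \eqref{stat}. Because $n_0<1$, the maximum principle shows that it is $w_\infty$. Its free boundary is $C^{k+1,\alpha}$, but is not $C^{k+1,\alpha'}$ at $y$ for any $\alpha'>\alpha$. By Step 5, the sets $\Omega_t$ cannot be uniformly $C^{k+1,\alpha'}$ for large $t$.
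\end{proof}

\section{Unbounded Tumors}\label{sec:unbdd}

Under \eqref{refl}, the reflection comparison of \cite[Theorem 2.6]{JKT} orders $\eta_t$ and its mirror image in any hyperplane missing $B_r$. The elliptic comparison principle \cite[Proposition 4.1]{JKT} then orders $w$ and its mirror image. Both proofs use only \eqref{sys}. The conclusion is that, for $0<t\le\infty$,
\begin{equation}\label{refl2}
x\in\Omega_t\ \text{ and }\ |x|^2-|y|^2\ge2r|x-y|\quad\Longrightarrow\quad y\in\Omega_t .
\end{equation}
The inequality here holds in particular when $|y|\le|x|-2r$.

In the next two subsections we assume (N1), (N2) or (N3). By Lemma \ref{lem:dich}, $\Omega_\infty=\R^d$. By \eqref{vol}, for large $t$,
\begin{equation}\label{rate}
c\le\frac{d}{dt}\log R(t)\le C\ \text{ under (N1)},\qquad \frac{d}{dt}|\Omega_t|\ge|\Omega_0|\ \text{ under (N2) or (N3)}.
\end{equation}

\subsection{Convergence to a ball}

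\begin{prop}\label{prop:round}
For every $\e>0$ and all large $t$, $B_{(1-\e)R(t)}\subset\Omega_t\subset B_{(1+\e)R(t)}$.
\end{prop}

\begin{proof}
Under (N3) this follows from \eqref{refl2}. Assume (N1) or (N2).

\emph{Step 1: the outer radius.}
Let $\bar R(t)=\sup_{\Omega_t}|x|$ and $\Theta=\bar R/R$. For large $t$ define $s<t$ by $R(s)=(1-\kappa)R(t)$. By \eqref{rate}, we have $t-s\le C\kappa$ under (N1) and $t-s\le C\kappa R(t)^d$ under (N2). So we can fix $\kappa\in(0,\frac12)$ such that $(t-s)|f|\le\frac12$ outside $B_{R(t)}$ for all large $t$.

Let $\vr=\max\{\bar R(s),R(t)\}$. Outside $B_\vr$ we have $T\ge s$. So \eqref{a1} gives $\frac12\le\Delta W^1(\cdot,t)\le\frac32$ in $\Omega_t\setminus\overline{B_\vr}$. Lemma \ref{lem:basic}(ii), at a point of $\overline{\Omega_t}$ farthest from the origin, yields $(\bar R(t)-\vr)_+^d\le C|\Omega_t\setminus B_{R(t)}|$. That is,
\begin{equation}\label{outer}
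\Theta(t)\le\max\{(1-\kappa)\Theta(s),1\}+C\Big(\frac{|\Omega_t\setminus B_{R(t)}|}{|\Omega_t|}\Big)^{1/d}.
\end{equation}
Since $\Theta$ is locally bounded, \eqref{outer} shows that it is bounded.

\smallskip
\emph{Step 2: the source concentrates at the origin.}
Let $t_j\to\infty$, $R_j=R(t_j)$ and $G_j=\Omega_{t_j}/R_j$. By Step 1 the sets $G_j$ lie in a fixed ball. We claim that along a subsequence, for every $\e>0$, there are continuous functions $Z_j\ge0$ with $\{Z_j>0\}=G_j$ and
\begin{equation}\label{split}
\chi_{G_j}-\Delta Z_j=\nu_j+g_j ,
\end{equation}
where $\nu_j\ge0$ vanishes outside $B_\e$ for large $j$, and $g_j$ vanishes outside $G_j$ and tends to $0$ weakly-$*$ in $L^\infty$.

Under (N2), take $Z_j=R_j^{-2}W^1(R_j\,\cdot,t_j)$. Let $\nu_j$ and $g_j$ be the restrictions of $\mu^1_{t_j}(R_j\,\cdot)$ to $B_\e$ and to its complement. Since $t_j\le CR_j^d$, we have $0\le g_j\le C\e^{-d}$. Moreover
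\[
\int g_j\le\frac{t_j}{R_j^d}\int_{\e R_j\le|x|\le CR_j}f .
\]
Both factors on the right are bounded. If $f\in L^1$, the second tends to $0$. Otherwise the first does, because $|\Omega_t|/t\to\int f=\infty$ by \eqref{vol}.

Under (N1), we first show that $\rho^j(x,\tau)=\rho_{t_j+\tau}(R_jx)$, $\tau\le0$, converges strongly along a subsequence. Define $\eta^j$ likewise, and let $w^j(x,\tau)=R_j^{-2}w(R_jx,t_j+\tau)$. The functions $\Delta w^j$ are uniformly bounded. By \eqref{rate} they are uniformly Lipschitz in $\tau$ with values in $L^1$. So along a subsequence $w^j\to\bar w$ locally uniformly, while $\rho^j\rightharpoonup\bar\rho$ and $\eta^j\rightharpoonup\bar\eta$ weakly-$*$, and $\Delta\bar w=\bar\rho-\bar\eta$.

By \eqref{rate} and Step 1, for each $\e>0$ there is $L\ge1$ with $\Omega_{t_j-L}\subset B_{\e R_j}$ for large $j$. Therefore, for $|x|>\e$, we have $\bar\rho=0$ when $\tau<-L$, and
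\[
0\le\bar\eta(x,\tau)\le C\int_{-L}^\tau\bar\rho(x,\tau')\,d\tau'\quad\text{when }\tau>-L .
\]
On $\{\bar w=0\}$ we have $\bar\rho=\bar\eta$ a.e. Since $\bar w$ is non-decreasing in $\tau$, Gronwall's inequality gives $\bar\rho=0$ a.e.\ there. On $\{\bar w>0\}$ we have $\bar\rho=1$. Thus $\bar\rho$ is a characteristic function, and so $\rho^j\to\bar\rho$ in $L^1_{\rm loc}$.

With $L$ as above and $t=t_j$, put $Z=W^{\bar n}(\cdot,t)-E_{\bar n}(L)W^{\bar n}(\cdot,t-L)$. Using the monotonicity of $w$, the identity $E_{\bar n}=1+(\bar n-1)\phi_{\bar n}$ and $\bar n>1$, we find
\[
Z\ge w(\cdot,t)+(\phi_{\bar n}(L)-1)\,w(\cdot,t-L)\ge w(\cdot,t).
\]
Also $Z=0$ outside $\Omega_t$. By \eqref{id},
\[
\rho_t-\Delta Z=\Big[E_{\bar n}(L)\rho_{t-L}+\phi_{\bar n}(L)\rho_0\Big]+(n_0-\bar n)\int_{t-L}^tE_{\bar n}(t-\tau)\rho_\tau\,d\tau .
\]
Let $Z_j=R_j^{-2}Z(R_j\,\cdot)$, let $\nu_j$ be the rescaled bracket, and let $g_j$ be the rescaled last term. Then $g_j$ is the product of a sequence tending weakly-$*$ to $0$ and a bounded sequence converging in $L^1$. The claim follows.

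\smallskip
\emph{Step 3: the limit.}
By a diagonal choice, letting $\e\to0$ slowly, we may assume in \eqref{split} that the supports of $\nu_j$ shrink to $\{0\}$, that $\int g_j\to0$, and that $\Gamma*g_j\to0$ locally uniformly. Then $\int\nu_j\to|B_1|$. Along a subsequence $\chi_{G_j}\rightharpoonup\theta$ weakly-$*$. So $Z_j=\Gamma*\Delta Z_j$ converges locally uniformly in $\R^d\setminus\{0\}$ to
\[
Z_\infty=\Gamma*\theta-|B_1|\Gamma .
\]
Here $Z_\infty\ge0$ has compact support, $0\le\theta\le1$, and $\theta=1$ on $\{Z_\infty>0\}$. The function $Z_*=\Gamma*\chi_{B_1}-|B_1|\Gamma$ is positive in $B_1\setminus\{0\}$ and vanishes outside $B_1$. Hence
\[
\int|\nabla(Z_\infty-Z_*)|^2=-\int(Z_\infty-Z_*)(\theta-\chi_{B_1})=-\int Z_\infty(1-\chi_{B_1})-\int Z_*(1-\theta)\le0,
\]
and $Z_\infty=Z_*$.

As the sequence $t_j$ was arbitrary, each compact subset of $B_1\setminus\{0\}$ lies in $\Omega_t/R(t)$ for all large $t$. Since $R$ is continuous and the sets $\Omega_t$ increase to $\R^d$, it follows that $B_{(1-\e)R(t)}\subset\Omega_t$ for large $t$. The last term in \eqref{outer} therefore tends to $0$, and \eqref{outer} gives $\limsup_{t\to\infty}\Theta(t)\le1$.
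\end{proof}

\subsection{Proof of Theorem \ref{thm:unbdd}}
After rescaling, $n_0$ has no uniform modulus of continuity, so we use the speed of the front instead. The scheme is that of \cite[Section 5.3]{JKT}, with the flatness \eqref{flat} in place of a Lipschitz bound.

Fix $\beta\in(0,1)$. Let $a=0$ under (N1) and $a=1$ otherwise. Fix a large $t$ and write $R=R(t)$. For $\lambda\in[\frac18,1]$ define $s(\lambda)$ by $R(s(\lambda))=\lambda R$, and set
\[
G_\lambda=\Omega_{s(\lambda)}/R,\qquad v_\lambda=R^{-2}W^a(R\,\cdot,s(\lambda)),\qquad\nu_\lambda=\mu^a_{s(\lambda)}(R\,\cdot).
\]
Then $\Delta v_\lambda=\chi_{G_\lambda}-\nu_\lambda$, and $v_\lambda$, $\nu_\lambda$ are non-negative and non-decreasing in $\lambda$. For $\lambda<\lambda'$ we have
\begin{gather}
B_{\lambda-\e}\subset G_\lambda\subset B_{\lambda+\e},\quad\text{where }\e=\e(t)\to0,\label{p1}\\
\nu_{\lambda'}\le C(\lambda'-\lambda)\chi_{G_{\lambda'}}\quad\text{in }\{|x|\ge\tfrac12\}\setminus G_\lambda,\label{p2}\\
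\int_{B_{1/2}}(\nu_{\lambda'}-\nu_\lambda)\ge c(\lambda'-\lambda)\quad\text{if }\lambda\ge\tfrac34.\label{p3}
\end{gather}
Here and below the constants are independent of $t$.

Indeed, \eqref{p1} is Proposition \ref{prop:round}. Under (N1), $s(\lambda')-s(\lambda)$ is comparable to $\lambda'-\lambda$ by \eqref{rate}. Also $\partial_s\mu^0_s=n_0e^{-(s-T)}\rho_s$, and $t-T\le C$ outside $B_{R/4}$. This gives \eqref{p2} and \eqref{p3}.

Under (N2) or (N3), put $\mathcal M(\vr)=\int_{B_\vr}f$. For large $|x|$ we have
\[
0\le f(x)\le C|x|^{-d}\mathcal M(|x|/2).
\]
Under (N2) this holds because $\mathcal M(\vr)\ge|\Omega_0|$ for large $\vr$, and under (N3) because $f\ge f(x)$ in $B_{|x|/2}$. In particular $\mathcal M(2\vr)\le C\mathcal M(\vr)$ for large $\vr$. By \eqref{vol} and \eqref{p1}, $s(\lambda')-s(\lambda)$ is then comparable to $(\lambda'-\lambda)R^d/\mathcal M(R)$. So \eqref{p2} and \eqref{p3} follow from \eqref{a1}.

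\smallskip
\emph{Step 1: flatness at all small scales.}
Let $\kappa>0$, and let $\delta$ be given by Lemma \ref{lem:pt} with $\gamma=0$ and $\sigma=|B_1|/4$. Let $\lambda\in[\frac34,1]$ and $y\in\partial G_\lambda$. If $\ell$ is small and $2\e\le\ell$, then $B_\ell(y)$ misses $G_{\lambda-2\ell}$. By \eqref{p2}, $\nu_\lambda\le C\ell\chi_{G_\lambda}$ in this ball. Fix $\ell$ with $C\ell\le\delta$. For large $t$, \eqref{p1} gives $|B_{\delta\ell}(y)\setminus G_\lambda|\ge|B_{\delta\ell}|/4$. We apply Lemma \ref{lem:pt} with unit of length $\delta\ell$. It shows that $G_\lambda-y$ satisfies \eqref{flat} at all scales $\vr\le r_2$, where $r_2>0$ is independent of $t,\lambda,y$.

\smallskip
\emph{Step 2: a lower bound for the speed.}
Let $\lambda\in[\frac34,1)$ and $y\in\partial G_\lambda$. The function $u=v_1-v_\lambda$ is non-negative, and $-\Delta u=\nu_1-\nu_\lambda\ge0$ in $G_\lambda$. For $\vartheta\in(0,\frac14)$ let $\vr_i=\vartheta^ir_2$. Let $e^i$ be the vector in \eqref{flat} at scale $\vr_i$, and put
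\[
D_i=B_{\vr_i/4}(y+\vr_ie^i/2),\qquad m_i=\inf_{D_i}u .
\]
Comparison with a harmonic function in $B_{\vr_i}(y)\cap\{e^i\cdot(x-y)>\kappa\vr_i\}$ gives
\[
u(x)\ge c_dm_i\big(e^i\cdot(x-y)/\vr_i-\kappa\big)\quad\text{in }B_{\vr_i/2}(y),
\]
where $c_d>0$ depends only on $d$. By \eqref{flat}, $|e^{i+1}-e^i|\le C\kappa/\vartheta$. So if $\kappa/\vartheta$ is small, then $e^i\cdot(x-y)\ge\vartheta\vr_i/5$ on $D_{i+1}$, and $m_{i+1}\ge c_d\vartheta m_i/10$. Choose $\vartheta$ with $\vartheta^{1-\beta}\le c_d/10$, and then $\kappa$. This gives $m_{i+1}\ge\vartheta^{2-\beta}m_i$.

For large $t$ we have $D_0\subset B_{\lambda-r_2/10}$. So \eqref{p3} and Green's formula in $B_{\lambda-\e}$ give $m_0\ge c(1-\lambda)$. Therefore $m_i\ge c(1-\lambda)\vr_i^{2-\beta}$.

Now let $y'\in\partial G_1$, and let $y$ be a nearest point of $\overline{G_\lambda}$. Whenever $\vr_i\ge|y-y'|$, Lemma \ref{lem:basic}(i) at $y'$ gives $m_i\le\sup_{D_i}v_1\le C\vr_i^2$. Hence
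\[
1-\lambda\le C\dist(y',G_\lambda)^\beta .
\]
By \eqref{p2}, this implies $\nu_1(x)\le C|x-y'|^\beta\chi_{G_1}(x)$ in a ball of fixed radius about $y'$.

\smallskip
\emph{Step 3: conclusion.}
By Step 2 and \eqref{p1}, Corollary \ref{cor:pt} applies for large $t$, with a small fixed unit of length, with $\gamma=\beta$, and with $v_y=v_1$ for all $y$. So the sets $\Omega_t/R(t)$ are uniformly $C^{1,\beta}$ for large $t$. By \eqref{p1}, their outer normals converge uniformly to $x/|x|$. Thus each ray from the origin crosses the boundary exactly once, and transversally. The resulting functions $\xi_t$ are bounded in $C^{1,\beta}$ and tend to $0$ uniformly. As $\beta<1$ is arbitrary, interpolation gives the first assertion.

Under (N1), let $x_0\in\partial\Omega_t$ with $t$ large. By \eqref{rate} and Proposition \ref{prop:round}, $T\ge t-1$ in $B_1(x_0)$. By the first assertion, $|B_\vr(x_0)\setminus\Omega_t|\ge|B_\vr|/4$ for all $\vr\le1$. Theorem \ref{thm:local}(b) now gives the second assertion. \qed

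\subsection{Proof of Corollary \ref{cor:refl}}
Let $t_0\le t\le\infty$ and $y\in\partial\Omega_t$, so that $|y|\ge R_0>r$. By \eqref{refl2}, the cone $\{y+\lambda e:\lambda>0,\ |e|=1,\ e\cdot y\ge r\}$ misses $\Omega_t$. Its opening is bounded below. So Theorem \ref{thm:local}(b) gives the claim for bounded time intervals.

By \eqref{refl}, $n_0(x)\to\inf n_0$ as $|x|\to\infty$. Hence (a) and (b) follow from Theorem \ref{thm:unbdd}.

In case (c), $\Omega_\infty$ is bounded by Lemma \ref{lem:dich}. By Theorem \ref{thm:bdd}, it is enough to check that $n_0<1$ on $\partial\Omega_\infty$ when $R_0>\sqrt d\,r$. Suppose that $y\in\partial\Omega_\infty$ and $n_0(y)\ge1$. Fix $r'\in(r,R_0/\sqrt d)$, and let
\[
\mathcal C=\{y-\lambda e:\ |e|=1,\ e\cdot y>r',\ 0<\lambda<r'-r\}.
\]
Each $z\in\mathcal C$ satisfies $|y|^2-|z|^2>2r|y-z|$. So \eqref{refl} and \eqref{refl2} give $n_0\ge1$ in $\mathcal C$ and $\mathcal C\subset\Omega_\infty$. By \eqref{stat}, $w_\infty$ is positive and superharmonic in $\mathcal C$.

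The half-opening of $\mathcal C$ exceeds $\arccos(d^{-1/2})$, which is that of a nodal cone of the harmonic polynomial $dx_d^2-|x|^2$. So a cone slightly narrower than $\mathcal C$ carries a positive harmonic function that vanishes on its sides and is homogeneous of some degree $\kappa<2$. By comparison, $w_\infty(x)\ge c|x-y|^\kappa$ on the axis near $y$. This contradicts Lemma \ref{lem:basic}(i). \qed

\section{Singularities at Arbitrarily Large Times}\label{sec:ex}

To prove Theorem \ref{thm:ex} we place extra nutrient on thin spherical shells, with a concentration that grows exponentially along each shell. The tumor then runs along the shell and closes up before it fills the inside. In this section $c$ and $C$ depend only on $d$.

\smallskip
\emph{Step 1: the nutrient.}
Let $N=N(d)\ge10$ be large. Put $o=Ne_1$, $z_*=2Ne_1$ and $\Sigma=\partial B_N(o)$. For $z\in\Sigma$ let $\ell(z)$ be the geodesic distance on $\Sigma$ from $0$ to $z$. Let $\varphi$ be the convolution of the measure $e^\ell\,d\mathcal H^{d-1}$ on $\Sigma\setminus B_{3/4}$ with a radial mollifier supported in $B_{1/8}$. Then $\varphi\ge0$ is smooth, invariant under the orthogonal maps fixing $e_1$, and supported in $\{\dist(\cdot,\Sigma)<1\}\setminus B_{1/2}$. Moreover
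\begin{equation}\label{phi}
ce^{\ell(z)}\le\int_{B_1(z)}\varphi\le\int_{B_2(z)}\varphi\le Ce^{\ell(z)}\quad\text{for all }z\in\Sigma .
\end{equation}
Set $M_j=|B_1|(1+\int\varphi)^{j-1}$ and
\[
n_0=1+\sum_{j\ge1}f_j,\qquad f_j=M_jR_j^{-d}\varphi(\cdot/R_j),
\]
where $R_1\ge2$ and $R_{j+1}\ge6NR_j$. The $f_j$ have disjoint supports. The function $\rho_0+\sum_{i<j}f_i$ vanishes outside $B_{R_j/2}$ and has integral $M_j$.

Since $\mu_t^1\ge t\rho_0$, Lemma \ref{lem:basic}(iii) gives $T(R_jz_*)\le S_j:=K(3NR_j)^d/|B_1|$, however the radii are chosen. We let $R_j$ increase so fast that
\[
S_{j-1}\|f_j\|_\infty\le\tfrac12\quad(j\ge2),\qquad(3N)^dM_j\|\varphi\|_\infty\le\omega(R_j/2),\qquad\sum_jM_j/R_j<\infty .
\]
Then $n_0$ has the stated decay and regularity. By uniqueness, $\Omega_t$ has the same axial symmetry as $\varphi$.

Each $\Omega_t$ is connected. Indeed, let $G$ be a component that misses $\Omega_0=B_1$. For $\tau\le t$ we have $\nabla w(\cdot,\tau)=0$ on $\partial G$. Integrating \eqref{sys} over $G$ gives $|G\cap\Omega_\tau|\le\|n_0\|_\infty\int_0^\tau|G\cap\Omega_{\tau'}|\,d\tau'$. By Gronwall's inequality $G$ is empty.

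\smallskip
\emph{Step 2: the shell is crossed with little mass.}
Fix $j$. Take $R_j$ as the unit of length and $R_j^d/M_j$ as the unit of time, and divide $W^1$ by $R_j^2$. Equation \eqref{a1} keeps its form, now with $f=f'+\varphi+f''$. Here $f'\ge0$ vanishes outside $B_{1/2}$ and has integral $1$. The function $f''\ge0$ vanishes in $B_{3N}$, and $t_*f''\le\frac12$, where $t_*:=T(z_*)$.

For $z\in\Sigma$, let $\theta(z)$ be the first time at which $\int_{B_2(z)}\mu^1_t=4^dK+|B_2|$. It is finite because $T<\infty$ everywhere. By Lemma \ref{lem:basic}(iii), $B_2(z)\subset\Omega_{\theta(z)}$. If $z'\in\Sigma$ and $|z'-z|\le1$, then $B_1(z')$ is covered by time $\theta(z)$. So \eqref{phi} gives
\[
\theta(z')\le\theta(z)+Ce^{-\ell(z')} .
\]
Move from $z$ to $z_*$ along a meridian in unit steps, and sum the geometric series. We get $t_*\le\theta(z_*)\le\theta(z)+Ce^{-\ell(z)}$. By \eqref{phi} again,
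\[
\int_{B_2(z)}\mu^1_{t_*}\le C+Ce^{-\ell(z)}\int_{B_2(z)}f\le C .
\]
The unit neighborhood of $\Sigma$ is covered by $CN^{d-1}$ such balls. Outside it, $\mu^1_{t_*}\le\frac12\rho_{t_*}$. Since $|\Omega_{t_*}|=\int\mu^1_{t_*}$, we conclude that $|\Omega_{t_*}|\le CN^{d-1}$.

\smallskip
\emph{Step 3: a hole forms and closes.}
By continuity of the volume, there is $t>t_*$ with $|\Omega_t|\le CN^{d-1}$. In $B_{N-1}(o)$ we have $\Delta W^1(\cdot,t)=\rho_t$. If $o\in\Omega_t$, Lemma \ref{lem:basic}(ii) would give $|\Omega_t|\ge cN^d$. We fix $N$ so large that this is impossible. Thus $T(o)\ge t$.

On the other hand, $\Omega_t$ contains a path from $0$ to $z_*$, and hence also its orbit $S$ under the axial symmetries. The compact set $S$ separates $o$ from infinity. To see this, project by $x\mapsto(x_1,|(x_2,\dots,x_d)|)$: the projected path and its mirror image form a closed planar curve winding once around $(N,0)$.

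Let $V$ be the bounded component of $\R^d\setminus S$ containing $o$. The function $T$ is finite and upper semicontinuous, so it attains its maximum $t'$ over $\overline V$ at some point $x'$. Since $T<t\le t'$ on $\partial V$, we have $x'\in V$. Now $x'\notin\Omega_{t'}$, while $V\setminus\Omega_{t'}\subset\{T=t'\}$ is a null set. So $x'\in\partial\Omega_{t'}$, and $\Omega_{t'}$ has full measure near $x'$.

Returning to the original units gives $x_j$ and $t_j\ge T(R_jz_*)$. As each $\Omega_t$ is bounded, $t_j\to\infty$. \qed

\appendix
\section{The Proof of Lemma \ref{lem:pt}}\label{app}

For $|e|=1$ and $l\in\R$, write $H_{e,l}(x)=\frac12(e\cdot x+l)_+^2$. Suppose that $v\ge0$ satisfies
\begin{equation}\label{A0}
\Delta v=F\chi_{\{v>0\}},\quad|F-1|\le\tfrac12,\quad|v-H_{e,l}|\le\e\quad\text{in }B_1,\qquad0\in\partial\{v>0\},
\end{equation}
with $\e$ small. Then $v>0$ where $e\cdot x+l>\sqrt{2\e}$. By Lemma \ref{lem:basic}(ii), $v=0$ in the part of $B_{7/8}$ where $e\cdot x+l<-C\sqrt\e$. Hence
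\begin{equation}\label{A1}
|l|\le C\sqrt\e,\qquad\{e\cdot x>C\sqrt\e\}\cap B_{7/8}\subset\{v>0\}\cap B_{7/8}\subset\{e\cdot x>-C\sqrt\e\}.
\end{equation}

\emph{Step 1: improvement of flatness.}
We claim that there are $\vartheta,\e_0,\delta_0\in(0,\frac14)$ and $C$, depending on $d$ and $\gamma$, with the following property. If \eqref{A0} holds with $\e\le\e_0$ and $|F-1|\le\delta_0\e$, then there are $e',l'$ with
\[
|e'-e|+|l'-l|\le C\e,\qquad|v-H_{e',l'}|\le\vartheta^{2+\gamma}\e\quad\text{in }B_\vartheta .
\]
Consider sequences $v_j,F_j,l_j$ satisfying \eqref{A0} with $e=e_d$, $\e_j\to0$, and $|F_j-1|\le\delta_j\e_j$, where $\delta_j\to0$. It suffices to prove the conclusion along a subsequence, with $\vartheta$ and $C$ depending only on $d$ and $\gamma$.

Let $z_j=(v_j-H_{e_d,l_j})/\e_j$, so that $|z_j|\le1$. For every $H=H_{e,l}$ we have $(v_j-H)(\chi_{\{v_j>0\}}-\chi_{\{H>0\}})\ge0$. Therefore
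\begin{equation}\label{A2}
\Delta(z_j^2)\ge2|\nabla z_j|^2-2\delta_j|z_j| .
\end{equation}
So $z_j$ is bounded in $H^1(B_{3/4})$, and a subsequence converges in $L^2$ to some $z\in H^1(B_{3/4})$ with $|z|\le1$. By \eqref{A1}, $z$ vanishes in $\{x_d<0\}$ and is harmonic in $\{x_d>0\}$. By odd reflection, there are $q_0\in\R$ and $q\perp e_d$ with $|q_0|+|q|\le C$ and
\[
|z-(x_d)_+(q_0+q\cdot x)|\le C|x|^3\quad\text{in }B_{1/2}.
\]
Let $e'=(e_d+\e_jq)/|e_d+\e_jq|$, $l'=l_j+\e_jq_0$ and $z_j'=(v_j-H_{e',l'})/\e_j$. Then $z'_j$ is bounded and converges in $L^2$ to $z-(x_d)_+(q_0+q\cdot x)$. It also satisfies \eqref{A2}. The mean value inequality gives $\limsup_j\sup_{B_\vartheta}|z_j'|\le C\vartheta^3$. This is less than $\vartheta^{2+\gamma}$ for small $\vartheta$, which proves the claim.

\smallskip
\emph{Step 2: initial flatness.}
Given $\e_1\in(0,\e_0]$, we claim that for small $\delta$ the hypotheses \eqref{hyp} imply
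\[
|v-H_{e,0}|\le\e_1\vr_0^2\quad\text{in }B_{\vr_0},\quad\text{for some $e$ and some }\vr_0\in[\delta,1].
\]
Suppose this fails for a sequence $v_j$ with $\delta_j\to0$. By Lemma \ref{lem:basic}, a subsequence converges locally uniformly to a solution $v\ge0$ of $\Delta v=\chi_{\{v>0\}}$ in $\R^d$, with quadratic growth and $0\in\partial\{v>0\}$. By Fatou's lemma, $|\{v=0\}\cap B_1|\ge\sigma$.

We use two results of Caffarelli \cite{Caf}: such global solutions are convex, and at a free boundary point where the zero set has positive density, the blow-ups have the form $H_{e,0}$. The convex set $\{v=0\}$ has positive measure, so it has positive density at $0$. Thus $|v-H_{e,0}|\le\frac12\e_1\vr_0^2$ in $B_{\vr_0}$ for some $\vr_0\in(0,1]$. This is a contradiction for large $j$.

\smallskip
\emph{Step 3: iteration.}
Take $\delta\le\delta_0\e_1$ as in Step 2, and replace $v$ by $\vr_0^{-2}v(\vr_0\,\cdot)$. Then $|F-1|\le\delta_0\e_1\vartheta^{i\gamma}$ in $B_{\vartheta^i}$. Iterating Step 1 gives $e^i,l_i$ with
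\[
|v-H_{e^i,l_i}|\le\e_1\vartheta^{i(2+\gamma)}\ \text{ in }B_{\vartheta^i},\qquad|e^{i+1}-e^i|+\vartheta^{-i}|l_{i+1}-l_i|\le C\vartheta^{i\gamma}.
\]
If $\e_1$ is small in terms of $\kappa$ and $\vartheta$, then \eqref{A1} at the scales $\vartheta^i$ gives \eqref{flat} for all $\vr\le\frac12$. It also gives $l_i\to0$. When $\gamma>0$, the vectors $e^i$ converge to some $e$, and $|e^i-e|+\vartheta^{-i}|l_i|\le C\vartheta^{i\gamma}$. This gives \eqref{exp}. Since $\vr_0\ge\delta$, undoing the rescaling proves the lemma with $r_1=\delta/2$. \qed

\end{document}
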